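\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\KSD}{\mathsf{KSD}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\diver}{\operatorname{div}}

\title{\bf Parametric Rates of Propagation-of-Chaos for\\ Stein Variational Gradient Descent over Unbounded Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
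\maketitle

\begin{abstract}
We show that continuous-time Stein Variational Gradient Descent (SVGD) propagates chaos at the Monte Carlo rate over unbounded time horizons. The target is any smooth positive density on the $d$-dimensional torus, and so is the initial law. The kernel is a Mat\'ern kernel of smoothness $\nu>2$ whose bandwidth lies below a threshold independent of the number $N$ of particles. We use no convexity, warm start or added noise.

We first prove that the mean-field flow converges to the target in every $C^m$ norm, faster than any power of time. We deduce propagation-of-chaos in kernel Stein discrepancy (KSD) at the sharp rate $N^{-1/2}$, uniformly in the averaging horizon. For $d\ge2$ the error at a single time $t$ obeys a bound that decreases polynomially in $t$, up to a horizon longer than $N$. At that horizon the last iterate has KSD at most $N^{-1/2-(\nu-1)/d+\varepsilon}$, and no $N$ points do better by more than a factor of order $N^{\varepsilon}$.

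Finally, we give an explicit reweighted and truncated Mat\'ern kernel for which every particle stays within $O(N^{-1/2})$ of its mean-field trajectory for all physical time.
\end{abstract}

\section{Introduction}

\subsection{Background: Stein Variational Gradient Descent}

SVGD \cite{LW16} approximates a law $\pi\propto e^{-V}$ by the empirical measure $\mu^N_t=\frac1N\sum_i\delta_{x_i(t)}$ of the deterministic system
\begin{equation}\label{eq:particles}
\dot x_i=v_{\mu^N_t}(x_i),\qquad v_\rho(x):=\int\{\nabla_2k(x,y)-k(x,y)\nabla V(y)\}\,\rho(dy),
\end{equation}
where $k$ is a positive-definite kernel. Both $\mu^N_t$ and its mean-field limit $\mu_t$ \cite{LLN} solve
\begin{equation}\label{eq:mf}
\partial_t\mu_t+\diver(\mu_tv_{\mu_t})=0.
\end{equation}
Let $\cH$ be the vector-valued reproducing kernel Hilbert space of $k$, and put $T_\pi\psi=\diver\psi+\psi\cdot\nabla\log\pi$. Then $\langle v_\rho,\psi\rangle_\cH=\int T_\pi\psi\,d\rho$ for $\psi\in\cH$. The kernel Stein discrepancies are
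\[
\KSD_\pi(\rho,\rho')=\|v_\rho-v_{\rho'}\|_\cH,\qquad \KSD(\rho\|\pi)=\KSD_\pi(\rho,\pi).
\]

The flow \eqref{eq:mf} dissipates $\KL(\mu_t\|\pi)$ at the rate $\KSD^2(\mu_t\|\pi)$, which gives rates for time averages \cite{Korba}. The last iterate converges exponentially for kernels with a Coulomb singularity \cite{CSW24,CCCF}. For the smoother kernels that \eqref{eq:particles} requires, Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} proved polynomial convergence in strong norms on the torus when $\mu_0$ is close to $\pi$. Carrillo, Skrzeczkowski and Warnett \cite{CSW26} showed that \eqref{eq:mf} becomes a local equation as the bandwidth vanishes.

For particles, the first rate is due to Shi and Mackey \cite{SM}. Banerjee, Balasubramanian and Ghosal \cite{BBG} proved a time-averaged KSD bound of order $T^{-1/2}+N^{-1/2}$. Experiments of Xu, Korba and Slep\v cev \cite{XKS} suggest that the particles end up much more evenly placed than independent samples.

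\subsection{Background: Propagation-of-Chaos}

Gr\"onwall estimates compare $\mu^N_t$ with $\mu_t$ only up to times of order $\log N$ or $\log\log N$. Balasubramanian, Banerjee and Korba \cite{BBK} cover later times by comparing both flows with $\pi$. For the averages $\overline\mu^N_T=\frac1T\int_0^T\mu^N_tdt$ and $\overline\mu_T=\frac1T\int_0^T\mu_tdt$ on $\R^d$ they obtain, uniformly in $T$, the rate $(\log\log N)^{-1/2}$ in KSD and a small negative power of $\log N$ in $W_2$. Building on \cite{LGBP}, they reach $N^{-1/2}$ in physical time for the first two moments when the target is Gaussian and the kernel bilinear, and they transport this result by diffeomorphisms.

Two later papers also switch arguments at a logarithmic time. Teolis and de Hoop \cite{TdH} obtain $(\log N)^{-1/2}$ in physical time on compact manifolds, with a matrix kernel built from the eigenfunctions of the Langevin generator of $\pi$. Banerjee and Kim \cite{BK} obtain polynomial rates after adding Langevin noise.

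These results leave open whether deterministic SVGD can have a parametric rate for general targets in a metric that determines the measure. The closing remarks of \cite{BBK} name two obstacles to the approach of Glasgow and Bruna \cite{GB}, in which decay of the mean-field velocity keeps errors from accumulating. One is to prove $\int_0^\infty\KSD(\mu_t\|\pi)dt<\infty$. The other is a closure property of the Stein features. The same remarks ask for new non-Gaussian target--kernel pairs and for extensions to infinite rank.

We prove the integrability from initial data far from $\pi$. We avoid closure by using the entropy of the joint law relative to $\mu_t^{\otimes N}$. This functional comes from Jabin and Wang \cite{JW}. It was applied to noisy SVGD in \cite{BK}, where the Fisher information of the noise absorbs the interaction error. Here the Stein interaction absorbs that error itself, through a version of the identity of \cite{BBG} with a moving reference law.

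\subsection{Summary of Main Results}

We work on $\T^d=\R^d/\mathbb Z^d$. Let $\kappa$ be a Mat\'ern kernel of smoothness $\nu>2$ and small bandwidth $\ell$, and set
\[
s=\nu+\frac d2,\qquad \sigma=2s-2=d+2\nu-2,\qquad \beta=\frac{\nu-1}{\sigma}=\frac12-\frac d{2\sigma}.
\]
Section~\ref{sec:mf} proves global convergence of the mean-field flow. Section~\ref{sec:ksd} shows that
\[
\sup_{T>0}\E\,\KSD^2_\pi(\overline\mu^N_T,\overline\mu_T)\asymp\ell^{-d-2}N^{-1}.
\]
Thus the error over any horizon is at most a constant times the error of the initial sample. Section~\ref{sec:phys} removes the time average up to time $N^{\sigma/d-\varepsilon}$ and shows that the last iterate is a nearly optimal quadrature rule. These three sections apply to the ordinary scalar kernel $\kappa(x-y)$. Section~\ref{sec:all} removes the time average for all $t\ge0$ after an explicit change of kernel. Table~\ref{tab} lists the rates, and Remark~\ref{rem:scope} states what is not proved.

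\begin{table}[t]
\centering\footnotesize\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Kernel}&\textbf{Times}&\textbf{Distance to the mean-field flow}&\textbf{Result}\\
\midrule
Mat\'ern&all averaging horizons&$N^{-1/2}$ in KSD, $N^{-1/\sigma}$ in $W_2$&Theorem~\ref{thm:avg}\\
Mat\'ern, $d\ge2$&all $t\le N^{\sigma/d-\varepsilon}$&$N^{-1/2+\varepsilon}(1+t)^{-\beta}$ in KSD, $N^{-1/d+\varepsilon}$ in $W_2$&Theorem~\ref{thm:phys}\\
Reweighted, fixed cutoff&all $t\ge0$&$N^{-1/2}$ for trajectories and in KSD&Theorem~\ref{thm:all}(i)\\
Reweighted, growing cutoff&all $t\ge0$&$N^{-1/2+\varepsilon}$ for trajectories and in KSD&Theorem~\ref{thm:all}(ii)\\
Conjugate, infinite rank&all $t\ge0$&$N^{-1/2}$ in $H^{-s}$&Proposition~\ref{prop:conj}\\
\bottomrule
\end{tabular}
\caption{Rates for arbitrary smooth targets. The mean-field flow converges to $\pi$ in every row but the third, where a cutoff $R$ leaves a bias smaller than any power of $1/R$.}\label{tab}
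\end{table}

\medskip\noindent\textbf{Notation.} We identify measures with their densities. The $H^r(\T^d)$ norm is $\|\cdot\|_r$, so $\|\cdot\|_0$ is the $L^2$ norm. The supremum norm is $\|\cdot\|_\infty$. Frequencies $\xi$ run over the dual lattice, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $D=(1-\Delta)^{1/2}$, and $\Pi_M$ is the Fourier projection on $|\xi|\le M$. The joint law of the particles is $P^N_t$. Constants $c,C>0$ may depend on their indices and on the data $d,\nu,V,\omega,\mu_0$ below, but not on $N$ or $t$. In Sections~\ref{sec:mf} and~\ref{sec:ksd} they do not depend on $\ell$.

\section{Results for the Mean-Field Flow}\label{sec:mf}

\subsection{Setup}

The following assumption is in force throughout.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Kernel.} For some $\nu>2$, $\ell\in(0,1]$ and smooth $\omega>0$,
\[
k(x,y)=\omega(x)\kappa(x-y)\omega(y),\qquad \kappa(z)=\sum_\xi(1+\ell^2|\xi|^2)^{-s}e^{i\xi\cdot z}.
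\]
\item \textbf{Potential.} $V\in C^\infty(\T^d)$.
\item \textbf{Initialization.} The points $x_i(0)$ are i.i.d.\ with a smooth, strictly positive density $\mu_0$.
\end{enumerate}
\end{assumption}

The choice $\omega=1$ gives the periodized Mat\'ern kernel. A weight is needed only in Section~\ref{sec:all}. Put
\[
J=(1-\ell^2\Delta)^{-s/2},\qquad S\rho=\omega(\nabla\rho+\rho\nabla V)=\omega\pi\nabla(\rho/\pi),\qquad |f|_r=\|Jf\|_r .
\]
Since $\|\omega Jf\|_\cH=\|f\|_0$, we have $v_\rho=-\omega J^2S\rho$ and $\KSD_\pi(\rho,\rho')=|S(\rho-\rho')|_0$. Comparing symbols gives
\begin{equation}\label{eq:norms}
\|f\|_{r-s}\le|f|_r\le\|f\|_r,\qquad |f|_{r+1}\le\ell^{-1}\|f\|_r .
\end{equation}

Because $\kappa\in C^4$, equation \eqref{eq:mf} has a unique global solution from every probability measure. This solution is transported by the flow of its velocity and is $W_1$-stable on bounded time intervals. If $\mu_t$ is bounded in $C^j$ on such an interval, then $v_{\mu_t}$ and its flow are bounded in $C^{j+3}$. Hence the solution started from $\mu_0$ is smooth and positive.

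\subsection{Key estimates}

For Riesz kernels, the analogue of \eqref{eq:poinc} below is in \cite{CCCF}. We need uniformity in $\ell$.

\begin{lemma}[Bandwidth-uniform multiplier bounds]\label{lem:mult}
Let $P=D^rJ^{\pm1}$ with $r\in\R$. There is $j=j(r,s,d)$ such that, for smooth $a$,
\begin{equation}\label{eq:comm}
\|(PaP^{-1}-a)f\|_0\le C_r\|a\|_{C^j}\|f\|_{-1},\qquad |af|_r\le C_r\|a\|_{C^j}|f|_r .
\end{equation}
Moreover, if $\int\rho=0$, then
\begin{equation}\label{eq:poinc}
c|\rho|_1\le|S\rho|_0\le C|\rho|_1 .
\end{equation}
\end{lemma}

\begin{proof}
The symbol $p$ of $P$ satisfies $|\nabla p(\xi)|\le Cp(\xi)/\langle\xi\rangle$ and $p(\xi)\le C\langle\xi-\eta\rangle^{|r|+s}p(\eta)$, uniformly in $\ell\le1$. By the mean value theorem,
\[
|p(\xi)/p(\eta)-1|\le C\langle\xi-\eta\rangle^{|r|+s+2}\langle\eta\rangle^{-1}.
\]
The Fourier matrix of $PaP^{-1}-a$ is $\hat a(\xi-\eta)(p(\xi)/p(\eta)-1)$. Young's inequality gives the first bound in \eqref{eq:comm}, and the second follows from it.

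The upper bound in \eqref{eq:poinc} is now immediate. For the lower bound let $f=\rho/\pi$ and $\bar f=\int f\,dx$. Then $|f-\bar f|_1\le C|\nabla f|_0\le C|S\rho|_0$. Since $\int f\pi=0$, we also have $|\bar f|=|\int(f-\bar f)\pi|\le\|\pi\|_s|f-\bar f|_0$. Thus $|\rho|_1\le C|f|_1\le C|S\rho|_0$.
\end{proof}

Replacing $J$ by the identity gives a local equation, of the kind derived in \cite{CSW26}.

\begin{lemma}[The local equation]\label{lem:local}
The equation $\partial_tu=\diver(\omega u\,Su)$ with $u_0=\mu_0$ has a global smooth solution. It satisfies $u_t\ge c$ and $\|u_t-\pi\|_m\le C_me^{-ct}$ for all $m$.
\end{lemma}

\begin{proof}
The ratio $f=u/\pi$ solves $\pi\partial_tf=\diver(\omega^2\pi^2f\nabla f)$. The maximum principle keeps $f$ between $\min f_0>0$ and $\max f_0$, so the equation is uniformly parabolic. The De Giorgi--Nash and Schauder estimates \cite{LSU}, applied on time intervals of length one, give a global solution bounded in every $C^m$ uniformly in time. By Poincar\'e's inequality,
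\[
\frac d{dt}\int(f-1)^2\pi=-2\int\omega^2\pi^2f|\nabla f|^2\le-c\int(f-1)^2\pi .
\]
Now use $\|f-1\|_m^2\le\|f-1\|_0\|f-1\|_{2m}$.
\end{proof}

\subsection{Global convergence in strong norms}

\begin{theorem}[Convergence from arbitrary smooth positive data]\label{thm:mf}
There is $\ell_0=\ell_0(d,\nu,V,\omega,\mu_0)>0$ such that, for $\ell\le\ell_0$ and all $m,n,t\ge0$,
\[
\|\mu_t-u_t\|_m\le C_{m,n}\,\ell^2(1+t)^{-n}.
\]
In particular,
\begin{equation}\label{eq:decay}
\mu_t\ge c,\qquad \|\mu_t-\pi\|_{C^m}+\|v_{\mu_t}\|_{C^m}\le C_{m,n}(1+t)^{-n}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\rho=\mu-u$ and $v=v_\mu$. Then $\rho_0=0$ and
\begin{equation}\label{eq:rho}
\partial_t\rho=-\diver(\rho v)+\diver(\omega uJ^2S\rho)+F,\qquad F=\diver\bigl(\omega u(J^2-1)Su\bigr).
\end{equation}
The symbol of $1-J^2$ lies in $[0,s\ell^2|\xi|^2]$, and $Su=S(u-\pi)$. Hence $\|F\|_m\le C_m\ell^2e^{-ct}$. Fix an integer $m_0>d/2+2$, let $m\ge m_0$, and put
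\[
\chi(t)=\|\rho_t\|_{m_0}+\ell^{-2}\|\rho_t\|_{m_0}^2 .
\]
In the next three steps constants may depend on $m$.

\medskip\noindent\textbf{The transport term.}
The Kato--Ponce commutator and product estimates \cite{KP} give
\[
|\langle\rho,\diver(\rho v)\rangle_{H^m}|\le C\|v\|_{C^1}\|\rho\|_m^2+C\|\rho\|_{C^1}\|v\|_{m+1}\|\rho\|_m .
\]
Here $\|v\|_{C^1}\le C(e^{-ct}+\|\rho\|_{m_0})$. By \eqref{eq:norms} and \eqref{eq:comm}, $\|v\|_{m+1}\le C(e^{-ct}+\ell^{-1}|\rho|_{m+1})$. For any $\epsilon>0$, the term is therefore at most $\epsilon|\rho|_{m+1}^2+C_\epsilon(e^{-ct}+\chi)\|\rho\|_m^2$.

\medskip\noindent\textbf{The linear term.}
Let $z=D^mJ\rho$, $G=D^mJS\rho$ and $P=D^mJ^{-1}$. By \eqref{eq:comm}, $\|G-\omega\nabla z\|_0+\|G\|_{-1}\le C|\rho|_m$. A second use of \eqref{eq:comm}, followed by interpolation, gives
\begin{align*}
\langle\rho,\diver(\omega uJ^2S\rho)\rangle_{H^m}&=-\langle\nabla z,P\omega uP^{-1}G\rangle_{L^2}\\
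&\le-\int\omega^2u|\nabla z|^2+C|\rho|_{m+1}|\rho|_m\le-c|\rho|_{m+1}^2+C|\rho|_1^2 .
\end{align*}

\medskip\noindent\textbf{Low frequencies.}
Test \eqref{eq:rho} against $\rho/\pi$. After integration by parts, the transport term is at most $C\|v\|_{C^1}\|\rho\|_0^2$. By Lemma~\ref{lem:local} and \eqref{eq:poinc}, the linear term is
\[
-\int\frac u\pi\,S\rho\cdot J^2S\rho\le-|S\rho|_0^2+Ce^{-ct}\|\rho\|_1^2\le-c|\rho|_1^2+Ce^{-ct}\|\rho\|_1^2 .
\]
Let $E_m=\|\rho\|_m^2+A_m\int\rho^2/\pi$, with $A_m$ so large that this dissipation absorbs the term $C|\rho|_1^2$ above. Taking $\epsilon$ small and using \eqref{eq:norms}, we find
\begin{equation}\label{eq:energy}
E_m'+c_m\|\rho\|_{m-s}^2\le C_m(e^{-ct}+\chi)E_m+C_m\ell^4e^{-ct}.
\end{equation}

\medskip\noindent\textbf{Bootstrap.}
Let $T=\sup\{t:\int_0^t\chi\le1\}$. We claim that, for all integers $n\ge0$ and $m\ge m_0$,
\begin{equation}\label{eq:weighted}
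\sup_{t<T}(1+t)^nE_m(t)+\int_0^T(1+t)^nE_m(t)\,dt\le C_{m,n}\ell^4,
\end{equation}
with constants independent of $T$. We use induction on $n$. The function $(1+t)^nE_m$ satisfies \eqref{eq:energy} multiplied by $(1+t)^n$, with the extra source $n(1+t)^{n-1}E_m$. This source vanishes for $n=0$, and otherwise has integral $O(\ell^4)$ by the induction hypothesis. Gr\"onwall's lemma bounds both the supremum in \eqref{eq:weighted} and $\int_0^T(1+t)^n\|\rho\|_{m-s}^2dt$. As $m$ is arbitrary, \eqref{eq:weighted} follows.

The case $m=m_0$, $n=2$ gives $\int_0^T\chi\le C\ell^2$. For small $\ell$ this is less than $1$, so $T=\infty$. Lemma~\ref{lem:local} and Sobolev embedding give \eqref{eq:decay}, after decreasing $\ell_0$ once more.
\end{proof}

The first consequence is that the mean-field flow does not amplify errors in the velocity.

\begin{lemma}[Comparison of trajectories]\label{lem:flow}
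Let $\Phi_t$ be the flow of a field $v_t$ with $\int_0^\infty\|v_t\|_{C^m}dt<\infty$ for all $m$. Suppose $\dot x_i=v'_t(x_i)$, and put $\cE_t=\max_i\operatorname{dist}(x_i(t),\Phi_t(x_i(0)))$. Then $\cE_t\le C\int_0^t\|v'_r-v_r\|_\infty dr$, and
\[
\mathsf d\bigl(\mu^N_t,(\Phi_t)_\#\mu_0\bigr)\le C\bigl(\mathsf d(\mu^N_0,\mu_0)+\cE_t\bigr)
\]
when $\mathsf d$ is $W_2$ or the $H^{-\sigma/2}$ distance. The constants depend on $v$ only through the integrals above.
\end{lemma}

\begin{proof}
Gr\"onwall's lemma gives the first bound. It also shows that $\Phi_t$ and $\Phi_t^{-1}$ are bounded in every $C^m$, uniformly in $t$. So push-forward by $\Phi_t$ is uniformly Lipschitz for both distances. Finally $\mathsf d(\mu^N_t,(\Phi_t)_\#\mu^N_0)\le C\cE_t$, because $\sigma/2>d/2+1$ and hence $H^{\sigma/2}\subset C^1$.
\end{proof}

\section{Results in Kernel Stein Discrepancy and Wasserstein Distance}\label{sec:ksd}

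From now on $\ell\le\ell_0$. Write
\[
\zeta_t=\mu^N_t-\mu_t,\qquad g_t=\nabla\log(\mu_t/\pi),\qquad H(t)=\KL(P^N_t\|\mu_t^{\otimes N}).
\]
By \eqref{eq:decay}, $\|g_t\|_{C^m}\le C_{m,n}(1+t)^{-n}$.

\subsection{Key estimates}

For use in Section~\ref{sec:all}, we allow the particles to be driven by a different kernel.

\begin{lemma}[Entropy relative to the moving product law]\label{lem:entropy}
Let the particles follow SVGD with a positive semidefinite $C^4$ kernel $k'$, with velocity $v'_\rho$ and Hilbert space $\cH'$. Put $w_t=v'_{\mu^N_t}-v'_{\mu_t}$ and $e_t=v'_{\mu_t}-v_{\mu_t}$. Then $H(0)=0$ and
\[
H'(t)=-N\,\E\Bigl[\|w_t\|_{\cH'}^2+\int(g_t\cdot w_t+T_{\mu_t}e_t)\,d\zeta_t\Bigr]+\E\int C^*\,d\mu^N_t,
\]
where $C^*(x)=\nabla_2k'(x,x)\cdot\nabla V(x)+k'(x,x)\Delta V(x)-\Delta_2k'(x,x)$.
\end{lemma}

\begin{proof}
The divergence of the $N$-particle vector field is $N\int\diver v'_{\mu^N}\,d\mu^N-\int C^*d\mu^N$. The second term comes from the dependence of $\mu^N$ on $x_i$, as in \cite{BBG}. By Liouville's formula, the logarithm of the density of $P^N_t$ decreases at this rate along a trajectory. By \eqref{eq:mf},
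\[
\frac d{dt}\log\mu_t(x_i)=\bigl[-\diver v_{\mu_t}+(w_t+e_t)\cdot\nabla\log\mu_t\bigr](x_i).
\]
So along a trajectory
\[
\frac d{dt}\log\frac{dP^N_t}{d\mu_t^{\otimes N}}=-N\int T_{\mu_t}(w_t+e_t)\,d\mu^N_t+\int C^*d\mu^N_t .
\]
Since $\int T_{\mu_t}\psi\,d\mu_t=0$ for every $\psi$, we may replace $\mu^N_t$ by $\zeta_t$ in the first integral. Finally, $T_{\mu_t}w_t=T_\pi w_t+g_t\cdot w_t$ and $\int T_\pi w_t\,d\zeta_t=\|w_t\|_{\cH'}^2$. All terms are bounded, so we may take expectations.
\end{proof}

\begin{lemma}[Entropy controls empirical averages]\label{lem:conc}
If $f$ maps $\T^d$ continuously into the unit ball of a Hilbert space, then $N\,\E\|\int f\,d\zeta_t\|^2\le C(H(t)+1)$, with a universal constant $C$.
\end{lemma}

\begin{proof}
Under $\mu_t^{\otimes N}$, the variable $Z=\|\int f\,d\zeta_t\|$ has mean at most $N^{-1/2}$. It changes by at most $2/N$ when one point moves. By McDiarmid's inequality, $\int e^{cNZ^2}d\mu_t^{\otimes N}\le2$ for a universal $c$. The variational formula for entropy gives $cN\,\E Z^2\le H(t)+\log2$.
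\end{proof}

\subsection{Uniform-in-averaging-horizon propagation-of-chaos at the sharp rate}

\begin{theorem}[Parametric rate for all horizons]\label{thm:avg}
For all $\ell\le\ell_0$, $N\ge1$ and $T>0$,
\begin{equation}\label{eq:main}
\KL(P^N_T\|\mu_T^{\otimes N})+N\int_0^T\E\,\KSD_\pi^2(\mu^N_t,\mu_t)\,dt\le C\ell^{-d-2}\,T .
\end{equation}
Consequently,
\[
\frac{c}{\ell^{d+2}N}\le\sup_{T>0}\E\,\KSD_\pi^2(\overline\mu^N_T,\overline\mu_T)\le\frac{C}{\ell^{d+2}N},
\qquad
\sup_{T>0}\E\,W_2^2(\overline\mu^N_T,\overline\mu_T)\le\frac{C}{(\ell^{d+2}N)^{2/\sigma}} .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:entropy} with $k'=k$. Then $e_t=0$, and $|C^*|\le C\sum_\xi\langle\xi\rangle^2\langle\ell\xi\rangle^{-2s}\le C\ell^{-d-2}$. Let $K=\KSD_\pi(\mu^N_t,\mu_t)$. By \eqref{eq:comm},
\begin{equation}\label{eq:cross}
\Bigl|\int g\cdot w\,d\zeta\Bigr|=|\langle JS\zeta,J(\omega g\zeta)\rangle_{L^2}|\le\frac{C}{1+t}\,K\,|\zeta|_0 .
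\end{equation}
By \eqref{eq:poinc}, $|\zeta|_0\le CM^{-1}K+\|\Pi_M\zeta\|_0$ for every $M\ge1$. Fix $M$, independently of $\ell$, so large that \eqref{eq:cross} is at most $\frac12K^2+C(1+t)^{-2}\|\Pi_M\zeta\|_0^2$. Lemma~\ref{lem:conc}, applied to a multiple of $x\mapsto\Pi_M\delta_x$, gives
\[
H'+\tfrac N2\,\E K^2\le C(1+t)^{-2}H+C\ell^{-d-2}.
\]
The coefficient of $H$ is integrable, so Gr\"onwall's lemma proves \eqref{eq:main}. Convexity gives the upper KSD bound.

For the lower bound let $T\downarrow0$. By \eqref{eq:poinc}, and since $\sup_{\xi\ne0}|\hat\mu_0(\xi)|<1$,
\[
\E\,\KSD_\pi^2(\mu^N_0,\mu_0)\ge\frac cN\sum_\xi\langle\xi\rangle^2\langle\ell\xi\rangle^{-2s}\bigl(1-|\hat\mu_0(\xi)|^2\bigr)\ge\frac c{\ell^{d+2}N}.
\]

For $W_2$, let $\eta_r$ be a smooth mollifier supported in a ball of radius $r\le1$. If one of two probability densities is at least $c$, their $W_2$ distance is at most $2c^{-1/2}$ times their $\dot H^{-1}$ distance \cite{Peyre}. Hence
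\[
W_2(\mu^N_t,\mu_t)\le2r+C\|\eta_r*\zeta_t\|_{-1}\le2r+Cr^{1-\sigma/2}\|\zeta_t\|_{-\sigma/2}.
\]
Since $\|\zeta_t\|_{-\sigma/2}\le|\zeta_t|_1\le CK$, optimizing in $r$ gives $W_2\le CK^{2/\sigma}$. Convexity of $W_2^2$, Jensen's inequality and \eqref{eq:main} finish the proof.
\end{proof}

\begin{remark}
The rule of thumb in \cite{LW16} takes a length scale of order $(\log N)^{-1/2}$. A deterministic bandwidth of that order is below $\ell_0$ for large $N$, and Theorem~\ref{thm:avg} then gives the rate $N^{-1/2}(\log N)^{(d+2)/4}$.
\end{remark}

\section{Results in Physical Time}\label{sec:phys}

In the rest of the paper $\ell\le\ell_0$ is fixed, and constants may depend on it. Then $\KSD_\pi$ is equivalent to the $H^{-\sigma/2}$ distance. Also $\KSD_\pi\le CW_1$ and $\|\psi\|_\infty\le C\|\psi\|_\cH$. In this section $d\ge2$.

We show that by time $t$ the particles have removed their sampling noise at frequencies below
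\[
\lambda_t=(1+t)^{1/\sigma}.
\]
This continues until $1/\lambda_t$ is close to the spacing $N^{-1/d}$ of the particles.

\subsection{Key estimates}

Let $\mu'_t$ be any probability solution of \eqref{eq:mf}, and let $\rho_t=\mu'_t-\pi$. Its velocity is $v_t=\cB\rho_t$, where $\cB=-\omega J^2S$ has order $-\sigma-1$. Put $A\rho=\diver(\pi\cB\rho)$. This operator is bounded on every Sobolev space, and
\begin{equation}\label{eq:duhamel}
\rho_t=e^{-tA}\rho_0-\int_0^te^{-(t-r)A}\diver(v_r\rho_r)\,dr .
\end{equation}
Let $\Delta_q$, $q=1,2,4,\dots$, be smooth Littlewood--Paley projections that sum to the identity. Their kernels satisfy
\begin{equation}\label{eq:LP}
|\varphi_q(x)|+q^{-1}|\nabla\varphi_q(x)|\le Cq^d(1+q|x|)^{-d-1}.
\end{equation}

We use three standard facts about pseudodifferential operators on a closed manifold.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Real powers of an invertible, positive, self-adjoint, classical elliptic operator of positive order are classical and elliptic, of the corresponding order \cite{Seeley}.
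\item If $B$ is such an operator of order one, then $p\mapsto p(B)$ sends bounded sets of the symbol class $S^n(\R)$ to bounded sets of $OPS^n_{1,0}$. See \cite{Strichartz}, \cite[Chapter~XII]{Taylor} and \cite{Fischer}.
\item If $Q$ ranges over a bounded set of $OPS^m_{1,0}(\T^d)$, then $\|Q\Delta_qf\|_{L^p}\le Cq^m\|\Delta_qf\|_{L^p}$ for $1\le p\le\infty$. Indeed, on frequencies of size $q$ the kernel of $q^{-m}Q$ is bounded by the right side of \eqref{eq:LP}.
\end{enumerate}

\begin{lemma}[Linear decay]\label{lem:linear}
Let $Q\in OPS^m_{1,0}$, $0\le a<-m$ and $p\in\{2,\infty\}$. Suppose $\int f=0$ and $\|\Delta_qf\|_{L^p}\le M(1+q/\lambda_t)^a$ for all $q$. Then
\[
\|Qe^{-tA}f\|_{L^p}\le C_{Q,a}\,M\lambda_t^m .
\]
\end{lemma}

\begin{proof}
We have $\int(Af)f'/\pi=\langle JSf,JSf'\rangle_{L^2}$. So $A$ is self-adjoint and nonnegative on $L^2(dx/\pi)$, and its kernel is spanned by $\pi$. It is classical and elliptic, with principal symbol $\omega^2\pi\ell^{-2s}|\xi|^{-\sigma}$. The operator $A_1f=Af+\pi\int f$ is therefore positive, elliptic and injective, and its inverse is classical of order $\sigma$. By (a), $B=A_1^{-1/\sigma}$ has order one. Its spectrum lies in some $[z_0,\infty)$ with $z_0>0$.

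On distributions of mean zero, $e^{-tA}=p_t(B)$ with $p_t(z)=\exp(-tz^{-\sigma})$. For $z\ge z_0/2$ and $j,n\ge0$,
\[
|z^j\partial_z^jp_t(z)|\le C_{j,n}(1+tz^{-\sigma})^{-n/\sigma}\le C_{j,n}(z/\lambda_t)^n .
\]
After a fixed cutoff below $z_0$, the family $\lambda_t^np_t$ is thus bounded in $S^n(\R)$. Applying (b) and (c) with exponents $0$ and $n$, we get
\[
\|Qe^{-tA}\Delta_qf\|_{L^p}\le Cq^m\min\{1,q/\lambda_t\}^n\|\Delta_qf\|_{L^p}.
\]
Take $n>-m$ and sum over $q$.
\end{proof}

For $h\le1/3$ put $L=\log(1/h)$. Call a probability measure $\mu$ \emph{$h$-regular} if
\[
\|\Delta_q(\mu-\pi)\|_\infty\le(hq)^{d/2}\quad\text{for all }q\le1/h,
\]
and $\mu$ gives mass at most $2\|\pi\|_\infty(6h)^d$ to every ball of radius $h$.

\begin{lemma}[Regular measures]\label{lem:regular}
Let $\mu$ be a probability measure and $\rho=\mu-\pi$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $W_\infty(\mu,\pi)\le b\le1$, then for all $w\in C^1$ and all $q$,
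\[
\|\Delta_q(w\rho)\|_\infty\le Cb(1+bq)^{d-1}(q\|w\|_\infty+\|\nabla w\|_\infty),\qquad
\|\Delta_q(w\rho)\|_0\le C(1+bq)^{d/2}\|w\|_\infty .
\]
\item If $\mu$ is $h$-regular, then $W_\infty(\mu,\pi)\le ChL$, and for all $q$,
\[
\|\Delta_q\rho\|_\infty\le C\{(hq)^{d/2}+(hq)^d\},\qquad \|\Delta_q\rho\|_0\le C(hq)^{d/2}.
\]
\item The empirical measure of $N$ independent samples from $\pi$ fails to be $h$-regular with probability at most $Ch^{-C}e^{-cNh^d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a signed measure $\zeta$ has total variation at most $Mb^d$ on every ball of radius $b$. It then has total variation at most $CM(r+b)^d$ on balls of radius $r$. By \eqref{eq:LP}, $\|\Delta_q\zeta\|_{L^1}\le CM$ and
\begin{equation}\label{eq:mass}
\|\Delta_q\zeta\|_\infty\le CM(1+bq)^d,\qquad\text{so that}\qquad\|\Delta_q\zeta\|_0\le CM(1+bq)^{d/2}.
\end{equation}

(i) Apply \eqref{eq:mass} to $w\rho$ with $M=C\|w\|_\infty$. This gives the second bound, and also the first when $bq>1$. When $bq\le1$, couple $X\sim\mu$ and $Y\sim\pi$ at distance at most $b$. Then
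\[
\Delta_q(w\rho)(x)=\E[\varphi_q(x-X)w(X)-\varphi_q(x-Y)w(Y)],
\]
and the mean value theorem and \eqref{eq:LP} give the bound.

(ii) The bounds on $\Delta_q\rho$ follow from the definition and from \eqref{eq:mass} with $b=h$. For the bound on $W_\infty$ we may assume that $h$ is small. Let $r=Mh$ with $M\ge1$. Since $\|\eta_r*\Delta_q\rho\|_\infty\le C(1+rq)^{-d-1}\|\Delta_q\rho\|_\infty$, summing over $q$ gives
\[
\|\eta_r*\rho\|_\infty\le CM^{-d/2},\qquad\|\nabla\Delta^{-1}(\eta_r*\rho)\|_\infty\le ChL .
\]
The second sum uses $q^{-1}(hq)^{d/2}\le h$ for $q\le1/h$, which holds because $d\ge2$. Fix $M$ so that the first bound is at most $\frac12\min\pi$. The segment from $\eta_r*\pi$ to $\eta_r*\mu$ then has density at least $\frac12\min\pi$ and flux $-\nabla\Delta^{-1}(\eta_r*\rho)$. So it is transported by a velocity of size at most $ChL$. Each of the two mollifications costs at most $r$ in $W_\infty$.

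(iii) For fixed $x$ and $q\le1/h$, $\Delta_q\rho(x)$ is an average of $N$ independent centered variables whose sizes and variances are at most $Cq^d$. By Bernstein's inequality, its modulus exceeds $\frac12(hq)^{d/2}$ with probability at most $2e^{-cNh^d}$. The function $\Delta_q\rho$ is $Ch^{-d-1}$-Lipschitz, so a union bound over $q$ and over $Ch^{-C}$ points $x$ suffices. For the mass condition, divide $\T^d$ into equal cubes of side between $h/2$ and $h$. Each cube has more than twice its $\pi$-mass with probability at most $e^{-cNh^d}$. A ball of radius $h$ meets at most $6^d$ cubes.
\end{proof}

\begin{proposition}[Deterministic removal of sampling noise]\label{prop:det}
If $h$ is small and $\mu'_0$ is $h$-regular, then
\[
\KSD(\mu'_t\|\pi)\le CLh^{d/2}(1+t)^{-\beta},\qquad W_\infty(\mu'_t,\pi)\le ChL
\]
for all $t$ such that $\lambda_t\le c/(hL^2)$.
\end{proposition}

\begin{proof}
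Put $b=C_1hL$ and $\Lambda=c_1/(hL^2)$. We will choose $C_1\ge1$ and then $c_1\le1/C_1$, so that $h\Lambda\le b\Lambda\le1$. Constants $C$ in this proof depend on neither. Let
\[
\|w\|_*=\|w\|_\infty+\Lambda^{-1}\|\nabla w\|_\infty,\qquad \alpha=1-\frac{d/2-1}\sigma\in(0,1].
\]
We work on the maximal time interval on which $\lambda_t\le\Lambda$ and $W_\infty(\mu'_t,\pi)\le b$. On it $\log(2+t)\le CL$, so for $\alpha'\in[0,1]$,
\begin{equation}\label{eq:conv}
\int_0^t(1+t-r)^{-\alpha'}(1+r)^{-\alpha}dr\le CL(1+t)^{1-\alpha-\alpha'}.
\end{equation}

\medskip\noindent\textbf{The velocity.}
For $1\le\lambda\le\Lambda$, Lemma~\ref{lem:regular} gives
\[
\|\Delta_q\rho_0\|_\infty\le C(h\lambda)^{d/2}(1+q/\lambda)^d,\qquad
\|\Delta_q\diver(v_r\rho_r)\|_\infty\le Cb\Lambda\lambda\,(1+q/\lambda)^{d+1}\|v_r\|_* .
\]
Since $d+1<\sigma$, Lemma~\ref{lem:linear} applies with $Q=\cB$ and with $Q=\nabla\cB$. Use it in \eqref{eq:duhamel}, with $\lambda=\lambda_t$ in the first term and $\lambda=\lambda_{t-r}$ in the second. This gives
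\[
\|v_t\|_*\le Ch^{d/2}(1+t)^{-\alpha}+Cb\Lambda\int_0^t\frac{\|v_r\|_*}{1+t-r}\,dr .
\]
Multiply by $(1+t)^\alpha$ and take the supremum over $t$. By \eqref{eq:conv}, the last term is absorbed once $b\Lambda L=C_1c_1$ is small. Therefore
\begin{equation}\label{eq:vel}
\|v_t\|_*\le Ch^{d/2}(1+t)^{-\alpha}.
\end{equation}
Every point has then moved by at most $CLh^{d/2}\lambda_t^{d/2-1}\le CLh$. With Lemma~\ref{lem:regular}(ii), this gives $W_\infty(\mu'_t,\pi)\le ChL$. Choose $C_1$ to be twice this last constant, and then choose $c_1$ small. By continuity in $t$, the interval contains every $t$ with $\lambda_t\le\Lambda$.

\medskip\noindent\textbf{The discrepancy.}
For $1\le\lambda\le\Lambda$, Lemma~\ref{lem:regular} also gives
\[
\|\Delta_q\rho_0\|_0\le C(h\lambda)^{d/2}(1+q/\lambda)^{d/2},\qquad
\|\Delta_q\diver(v_r\rho_r)\|_0\le C\lambda(1+q/\lambda)^{d/2+1}\|v_r\|_\infty .
\]
The operator $Q=JS$ has order $-\sigma/2$, and $d/2+1<\sigma/2$. So Lemma~\ref{lem:linear} and \eqref{eq:duhamel} yield
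\[
\KSD(\mu'_t\|\pi)\le Ch^{d/2}(1+t)^{-\beta}+C\int_0^t(1+t-r)^{-\frac12+\frac1\sigma}\|v_r\|_\infty\,dr .
\]
Conclude with \eqref{eq:vel} and \eqref{eq:conv}, noting that $1-\alpha-\frac12+\frac1\sigma=-\beta$.
\end{proof}

\subsection{Propagation-of-chaos for the last iterate}

\begin{theorem}[Decaying error and nearly optimal quadrature]\label{thm:phys}
Let $d\ge2$, $\ell\le\ell_0$ and $\varepsilon\in(0,1)$, and put $t_N=N^{\sigma/d-\varepsilon}$. With probability at least $1-C_\varepsilon N^{-c_\varepsilon}$, for all $t\in[0,t_N]$ simultaneously,
\begin{equation}\label{eq:phys}
\KSD_\pi(\mu^N_t,\mu_t)\le N^{-1/2+\varepsilon}(1+t)^{-\beta},\qquad W_2(\mu^N_t,\mu_t)\le N^{-1/d+\varepsilon}.
\end{equation}
On the same event,
\begin{equation}\label{eq:quad}
\KSD(\mu^N_{t_N}\|\pi)\le C_\varepsilon N^{-\frac12-\frac{\nu-1}d+2\varepsilon}.
\end{equation}
Every probability measure $\mu$ supported on $N$ points has $\KSD(\mu\|\pi)\ge cN^{-\frac12-\frac{\nu-1}d}$.
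\end{theorem}

\begin{proof}
Fix a small $\theta>0$, on which constants may depend. Put $t_0=N^\theta$ and define $h$ by $Nh^d=N^{2\theta}$. We may assume that $N$ is large.

\medskip\noindent\textbf{Short times: $t\le t_0$.}
By \eqref{eq:main}, $\E\int_0^{t_0}\|v_{\mu^N_t}-v_{\mu_t}\|_\infty dt\le Ct_0N^{-1/2}$. Also $\E\,\KSD_\pi(\mu^N_0,\mu_0)\le CN^{-1/2}$. Lemma~\ref{lem:regular}(ii) and (iii), with $\mu_0$ in place of $\pi$, give $W_2(\mu^N_0,\mu_0)\le ChL$ outside an event of probability $O(N^{-1})$. By Markov's inequality and Lemma~\ref{lem:flow}, with probability at least $1-CN^{-\theta}$,
\[
\sup_{t\le t_0}\KSD_\pi(\mu^N_t,\mu_t)\le CN^{-1/2+2\theta},\qquad\sup_{t\le t_0}W_2(\mu^N_t,\mu_t)\le C(hL+N^{-1/2+2\theta}).
\]

\medskip\noindent\textbf{Long times: $t\ge t_0$.}
By \eqref{eq:main} and \eqref{eq:decay},
\[
\KL(P^N_{t_0}\|\pi^{\otimes N})\le H(t_0)+N\|\log(\mu_{t_0}/\pi)\|_\infty\le CN^\theta .
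\]
Every event $G$ satisfies $P(G)\log(1/P'(G))\le\KL(P\|P')+\log2$. By Lemma~\ref{lem:regular}(iii), $\mu^N_{t_0}$ is therefore $h$-regular with probability at least $1-CN^{-\theta}$. On that event apply Proposition~\ref{prop:det} from time $t_0$. For small $\theta$ its horizon $cN^{(1-2\theta)\sigma/d}L^{-2\sigma}$ exceeds $1+t_N$. Since $1+t\le(1+t_0)(1+t-t_0)$, we obtain for $t_0\le t\le t_N$
\[
\KSD(\mu^N_t\|\pi)\le CLN^{-1/2+2\theta}(1+t)^{-\beta},\qquad W_2(\mu^N_t,\pi)\le ChL .
\]
For these times, \eqref{eq:decay} gives $\KSD(\mu_t\|\pi)+W_2(\mu_t,\pi)\le CN^{-1}(1+t)^{-1}$. Taking $\theta$ small in terms of $\varepsilon$ proves \eqref{eq:phys} in both regimes. Then \eqref{eq:quad} follows from $\beta\sigma/d=(\nu-1)/d$.

\medskip\noindent\textbf{Lower bound.}
The argument is classical. Divide $\T^d$ into between $2N$ and $CN$ equal cubes. Put a rescaled smooth bump of height one in each cube whose interior misses the support of $\mu$. The sum $f$ of these bumps satisfies $\int f\,d(\pi-\mu)\ge c$ and $\|f\|_{\sigma/2}\le CN^{\sigma/(2d)}$. Finally $\frac\sigma{2d}=\frac12+\frac{\nu-1}d$.
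\end{proof}

\section{Reweighted Kernels and Uniformity in Physical Time}\label{sec:all}

\subsection{Setup}

Proposition~\ref{prop:det} stops when the flow reaches frequencies that $N$ particles cannot resolve. We now remove those frequencies from the kernel. Take $\omega=1/\pi$, and for $R\ge1$ let
\[
k_R(x,y)=\frac1{\pi(x)\pi(y)}\sum_{|\xi|\le R}(1+\ell^2|\xi|^2)^{-s}\cos\bigl(\xi\cdot(x-y)\bigr).
\]
This is a scalar kernel of finite rank. Replacing $1/\pi$ by $e^V$ only rescales time, so the algorithm needs nothing beyond values of $V$ and $\nabla V$. Kernels weighted by powers of $\pi$ appear in \cite{DNS,CSW24}, and the fixed points of finite-rank SVGD are described in \cite{LW18}.

In this section the particles are driven by $k_R$, whose velocity is
\[
v^R_\rho=-\pi^{-1}\nabla\Pi_RJ^2(\rho/\pi).
\]
Their mean-field limit is $\mu^R_t$, with flow $\Phi^R_t$. The symbols $\mu_t$, $\Phi_t$, $\cH$ and $\KSD$ still refer to the untruncated kernel. In particular, $\KSD_\pi$ still determines the measure. The Hilbert space of $k_R$ is a subspace of $\cH$ with the same norm, and $\|v^R_\rho-v^R_{\rho'}\|_\cH\le\KSD_\pi(\rho,\rho')$. Constants do not depend on $R$ unless so marked.

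\subsection{Key estimates}

All velocities $v^R_\rho$ lie in the finite-dimensional space $X_R=\{\pi^{-1}\nabla\phi:\phi=\Pi_R\phi\}$. The weight was chosen to make $T_\pi$ coercive on this space. For $\psi,\psi'\in X_R$ put
\[
\cQ_\mu(\psi,\psi')=-\int\nabla T_\pi\psi\cdot\psi'\,d\mu .
\]
Along any probability solution $\mu'_t$ of the $k_R$-dynamics,
\begin{equation}\label{eq:Q}
\frac d{dt}\langle v^R_{\mu'_t},\psi\rangle_\cH=\frac d{dt}\int T_\pi\psi\,d\mu'_t=-\cQ_{\mu'_t}(\psi,v^R_{\mu'_t}).
\end{equation}
The space $H^{\sigma/2}=H^{s-1}$ is an algebra, and $\|\psi\|_{s+1}\le CR\|\psi\|_\cH$ on $X_R$. Hence
\begin{equation}\label{eq:Qlip}
|\cQ_\mu(\psi,\psi')-\cQ_{\mu'}(\psi,\psi')|\le CR\,\|\psi\|_\cH\|\psi'\|_\cH\,\KSD_\pi(\mu,\mu').
\end{equation}

\begin{lemma}[Trapping]\label{lem:trap}
There are $\gamma_R=c_1R^{-\sigma}$ and $r_R=c_2R^{-2\sigma-1}$ with the following property. If $\KSD(\mu'_0\|\pi)\le r_R$, then for all $t\ge0$ and $\psi\in X_R$,
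\[
\cQ_{\mu'_t}(\psi,\psi)\ge\gamma_R\|\psi\|_\cH^2,\qquad\|v^R_{\mu'_t}\|_\cH\le e^{-\gamma_Rt}\,\KSD(\mu'_0\|\pi).
\]
\end{lemma}

\begin{proof}
For $\psi=\pi^{-1}\nabla\phi$ we have $T_\pi\psi=\pi^{-1}\Delta\phi$ and $\|\psi\|_\cH=\|J^{-1}\nabla\phi\|_0$. For small $c_1$, therefore,
\[
\cQ_\pi(\psi,\psi)=\int(\Delta\phi)^2/\pi\ge2\gamma_R\|\psi\|_\cH^2 .
\]
By \eqref{eq:Qlip}, the first claim holds as long as $\KSD(\mu'_t\|\pi)\le c_3R^{-\sigma-1}$ for a small $c_3$. During that time, \eqref{eq:Q} gives the second claim. Each point then moves by at most $Cr_R/\gamma_R$, so
\[
\KSD(\mu'_t\|\pi)\le r_R+Cr_R/\gamma_R\le\tfrac12c_3R^{-\sigma-1}
\]
if $c_2$ is small. By continuity, both claims hold for all $t$.
\end{proof}

\begin{lemma}[Truncation error]\label{lem:trunc}
For all $n$, $N$, $R$ and $t$,
\[
\E\,\KSD_\pi^2(\mu^N_t,\mu_t)\le\frac{C(1+t)}N+C_nR^{-2n},\qquad\KSD_\pi(\mu^R_t,\mu_t)\le C_nR^{-n}.
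\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:entropy} with $k'=k_R$, and let $K=\KSD_\pi(\mu^N_t,\mu_t)$. The function $C^*$ is bounded uniformly in $R$. By \eqref{eq:decay}, the field $e_t=\omega(1-\Pi_R)J^2S(\mu_t-\pi)$ satisfies
\begin{equation}\label{eq:e}
\|e_t\|_{C^m}\le C_{m,n}R^{-n}(1+t)^{-2}.
\end{equation}
Estimate \eqref{eq:cross} still holds, with $\Pi_RJS\zeta$ in place of $JS\zeta$, and we may write $(1+t)^{-2}$ in it. Hence
\[
\Bigl|\int(g\cdot w+T_{\mu}e)\,d\zeta\Bigr|\le(1+t)^{-2}(CK^2+C_nR^{-2n}).
\]
Lemma~\ref{lem:conc}, applied to a multiple of $x\mapsto v_{\delta_x}\in\cH$, gives $N\,\E K^2\le C(H+1)$. Gr\"onwall's lemma then gives $H(t)\le Ct+C_nNR^{-2n}$, which proves the first claim. For the second, let $N\to\infty$ with $t$ and $R$ fixed, so that $\mu^N_t\to\mu^R_t$ in $W_1$ almost surely.
\end{proof}

\subsection{Uniform-in-time propagation-of-chaos for trajectories}

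\begin{theorem}[All physical times]\label{thm:all}
Let $d\ge1$, $\omega=1/\pi$ and $\ell\le\ell_0$, and let the particles be driven by $k_R$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There is $R_0$ such that, for every $R\ge R_0$ and every $N$,
\[
\E\Bigl[\sup_{t\ge0}\Bigl\{\max_i\operatorname{dist}\bigl(x_i(t),\Phi^R_t(x_i(0))\bigr)^2+\KSD_\pi^2(\mu^N_t,\mu^R_t)\Bigr\}\Bigr]\le\frac{C_R}N .
\]
Moreover, $\KSD(\mu^R_t\|\pi)\le C_n\{(1+t)^{-n}+R^{-n}\}$ for all $n$.
\item Let $R=N^\theta$ with $0<\theta<1/(4\sigma+8)$. With probability at least $1-C_\theta N^{-\theta}$,
\[
\sup_{t\ge0}\Bigl\{\max_i\operatorname{dist}\bigl(x_i(t),\Phi_t(x_i(0))\bigr)+\KSD_\pi(\mu^N_t,\mu_t)\Bigr\}\le C_\theta N^{-1/2+(\sigma+3)\theta}.
\]
The same bound then holds for $\sup_{t\ge N^\theta}\KSD(\mu^N_t\|\pi)$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:flow}, the $W_2$ error is also controlled for all time. It is at most a constant times the sum of its initial value and the trajectory error.

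\begin{proof}
(i) The last claim follows from Lemma~\ref{lem:trunc} and \eqref{eq:decay}. For large $R$ it provides a time $T$ with $\KSD(\mu^R_T\|\pi)\le r_R/2$. By Lemma~\ref{lem:trap}, the field $v_t=v^R_{\mu^R_t}$ has norm at most $C_Re^{-\gamma_Rt}$. Since $X_R$ has finite dimension, this holds in every $C^m$, and Lemma~\ref{lem:flow} applies. Put
\[
w_t=v^R_{\mu^N_t}-v_t,\qquad I_t=\int_0^t\|w_r\|_\cH\,dr,\qquad K_t=\KSD_\pi(\mu^N_t,\mu^R_t).
\]
Then
\begin{equation}\label{eq:IK}
\cE_t\le C_RI_t,\qquad\|w_t\|_\cH\le K_t\le C_R(K_0+I_t).
\end{equation}
We show that $\sup_t(\cE_t+K_t)\le C_RK_0$ for every initial configuration. This is enough, since $\E K_0^2\le C/N$.

By \eqref{eq:IK} and Gr\"onwall's lemma, $I_T+K_T\le C_RK_0$. If $K_T>r_R/2$, then $K_0$ is bounded below, and the claim holds because $\cE_t+K_t$ is bounded. Otherwise Lemma~\ref{lem:trap} applies to the particles from time $T$. For $t\ge T$, \eqref{eq:Q} and \eqref{eq:Qlip} give
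\[
\frac12\frac d{dt}\|w\|_\cH^2=-\cQ_{\mu^N_t}(w,w)-(\cQ_{\mu^N_t}-\cQ_{\mu^R_t})(w,v)\le-\gamma_R\|w\|_\cH^2+C_Re^{-\gamma_Rt}K_t\|w\|_\cH .
\]
Integrating the resulting inequality for $\|w\|_\cH$ and using \eqref{eq:IK}, we find
\[
\gamma_R(I_t-I_T)\le K_T+C_R\int_T^te^{-\gamma_Rr}(K_0+I_r)\,dr .
\]
Gr\"onwall's lemma gives $\sup_tI_t\le C_RK_0$, and the claim follows from \eqref{eq:IK}.

(ii) Let $t_0=N^\theta$, and let constants depend on $\theta$. By Lemma~\ref{lem:trunc}, \eqref{eq:e} and \eqref{eq:decay}, the variable
\[
Z=\KSD_\pi(\mu^N_0,\mu_0)+\KSD(\mu^N_{t_0}\|\pi)+\int_0^{t_0}\|v^R_{\mu^N_t}-v_{\mu_t}\|_\infty\,dt
\]
has mean at most $CN^{-1/2+2\theta}$. So $Z\le N^{-1/2+3\theta}$ with probability at least $1-CN^{-\theta}$. By the choice of $\theta$, this level is below $r_R$ for large $N$. On that event, Lemma~\ref{lem:trap} and \eqref{eq:decay} give
\[
\int_{t_0}^\infty\bigl(\|v^R_{\mu^N_t}\|_\infty+\|v_{\mu_t}\|_\infty\bigr)dt\le CR^\sigma Z+CN^{-1}.
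\]
Lemma~\ref{lem:flow} proves the displayed bound, and \eqref{eq:decay} gives the last sentence.
\end{proof}

If a transport map is available, the conjugacy principle of \cite{BBK} gives a fixed kernel of infinite rank with no bias. By Moser's theorem \cite{Moser}, there is a smooth diffeomorphism $\Theta$ of $\T^d$ whose Jacobian matrix $\Theta'$ has determinant $\pi$.

\begin{proposition}[A conjugate kernel of infinite rank]\label{prop:conj}
For small $\ell$, SVGD with the matrix kernel $\kappa(\Theta(x)-\Theta(y))\,\Theta'(x)^{-1}\Theta'(y)^{-\top}$ satisfies \eqref{eq:decay} and
\[
\E\Bigl[\sup_{t\ge0}\|\mu^N_t-\mu_t\|_{-s}^2\Bigr]\le C/N .
\]
\end{proposition}

\begin{proof}
Piola's identity gives $T_\pi\bigl((\Theta')^{-1}\psi\circ\Theta\bigr)=(\diver\psi)\circ\Theta$. As in \cite{BBK}, the points $\Theta(x_i)$ therefore follow SVGD for the uniform target with kernel $\kappa$. Diffeomorphisms preserve Sobolev norms up to constants, so we may assume $V=0$ and $\omega=1$. Theorem~\ref{thm:mf} then gives \eqref{eq:decay}.

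Let $\zeta=\mu^N_t-\mu_t$, $f=J\zeta$, $v=v_{\mu_t}$ and $w=-\nabla J^2\zeta$. Since $\partial_t\zeta=-\diver(v\zeta+w\mu^N_t)$, estimate \eqref{eq:comm} gives
\[
\frac12\frac d{dt}\|f\|_0^2=\langle J^{-1}(v\cdot J\nabla f),f\rangle_{L^2}-\int|w|^2d\mu^N_t\le-\frac12\int f^2\diver v+C\|v\|_{C^j}\|f\|_0^2 .
\]
By \eqref{eq:decay} and Gr\"onwall's lemma, $\sup_t\|f_t\|_0\le C\|f_0\|_0$. Finally $\E\|f_0\|_0^2\le\kappa(0)/N$.
\end{proof}

\begin{remark}[Scope]\label{rem:scope}
The bounds of \cite{BBK} hold on $\R^d$, for any bandwidth and for rougher initial laws, so our results do not contain them. Our proof of Theorem~\ref{thm:mf} uses compactness, a smooth positive $\mu_0$, a small bandwidth and polynomial decay of $\hat\kappa$. It does not cover the Gaussian kernel. We have not tracked how the constants depend on $d$ or $V$. For the unmodified Mat\'ern kernel and a nonuniform target, times beyond $N^{\sigma/d}$ are controlled only on average, by \eqref{eq:main}. We do not know whether its particles remain close to $\pi$ at every later time.
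\end{remark}

\end{document}
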